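# The Lorenz-84 model as a limit of untruncated baroclinic flow

Claude

*Autonomous unpublished manuscript*

## Abstract

The two layer equations for quasi-geostrophic flow in a β-plane channel, with surface friction, internal friction and Newtonian cooling, are reduced to the Lorenz-84 model without truncation. For any values $a>0$, $b$, $F$, $G$ of its parameters, and any tolerance, we give physical parameters for which the partial differential equations have a finite dimensional, exponentially attracting invariant manifold near the Hadley state. On this manifold the vector field differs from the product of the Lorenz-84 model and a linear contraction by less than the tolerance, in the Lipschitz norm. The traditional values $a=1/4$, $b=4$ are included. It follows that each orbit in a hyperbolic set of the Lorenz-84 model is followed for all time by an exact solution of the two layer equations. The proof uses neither viscosity nor numerical computation.

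## 1. Introduction

At midlatitudes, differential heating maintains a westerly current. Baroclinic waves grow on this current and weaken it by carrying heat towards the pole. Lorenz (1984) proposed to describe this exchange by the equations

$$
\dot X=-|w|^2-aX+aF,\qquad \dot w=\big((1+ib)X-1\big)w+G,\qquad w=Y+iZ. \tag{1}
$$

Here $X$ is the strength of the current and $w$ is the amplitude of a wave. We abbreviate (1) to $\dot\xi=\mathbf v(\xi)$, with $\xi=(X,Y,Z)$.

The link between (1) and the quasi-geostrophic (QG) equations is due to van Veen (2003), and his derivation remains the one in use (see Maraldi, Dijkstra & Ghil, 2025). It has three steps. The two layer model is truncated to six modes. The truncation is reduced to an invariant manifold, whose existence is supported numerically, by setting a parameter of size $1/4$ equal to zero. Finally, the coefficients of the reduced system are frozen at one value of the current. This gives $a\approx0.35$ and $b\approx1.33$. None of the steps comes with an error estimate, so the derivation does not show that any solution of the QG equations behaves like a solution of (1).

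In this paper the invariant manifold is constructed in the partial differential equations themselves, and the error in (1) is made arbitrarily small. Every parameter set with $a>0$ is obtained. The friction and cooling terms are those of van Veen. The setting differs from his in two respects: the β-effect is kept, and the Hadley state has uniform shear, as in Phillips (1954).

The limit is one of weak friction in a wide channel, close to the minimum critical shear. There the marginal wave is almost stationary, so that it responds to stationary heating. Friction can destabilise other waves (Holopainen, 1961), but we choose the ratio of the two friction coefficients so that all of them are damped. Newtonian cooling relaxes the large scale zonal modes at a common rate. The wave therefore interacts with a single combination of them, which is $X$.

Formal expansions near baroclinic instability have a long history. With weak friction they lead to relatives of the Lorenz-63 model (Pedlosky, 1971; Pedlosky & Frenzen, 1980; Fowler, Gibbon & McGuinness, 1982; Lovegrove, Moroz & Read, 2002). The minimum critical shear was analysed by Pedlosky (1982) and by Warn & Gauthier (1989), and our scaling of the lower layer potential vorticity is suggested by their work. Centre manifold reductions were given by Cai et al. (2017), with viscosity, and by Chekroun et al. (2022), under a spectral condition which they check numerically. These describe Hopf and double Hopf bifurcations. To our knowledge, no derivation of (1) with a controlled error was available. The manifold is constructed with the cone method of Mallet-Paret & Sell (1988), in the differential form surveyed by Zelik (2014). As our equations do not smooth, we bound solutions in $H^2$ and compare them in $L^2$.

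## 2. The two layer model

### 2.1 The equations

Index 3 denotes the upper layer and index 1 the lower layer. In the Hadley state the lower layer is at rest and the upper layer has unit velocity. Lengths are measured in deformation radii. The departures from this state satisfy

$$
\begin{aligned}
\partial_tq_3+\partial_xq_3+(\beta+1)\partial_x\psi_3+J(\psi_3,q_3)&=-C'\Delta\theta+h(\theta-\theta^*),\\
\partial_tq_1+(\beta-1)\partial_x\psi_1+J(\psi_1,q_1)&=C'\Delta\theta-h(\theta-\theta^*)-2C\Delta\psi_1,
\end{aligned}\tag{2}
$$

where

$$
\theta=\psi_3-\psi_1,\qquad q_3=\Delta\psi_3-\theta,\qquad q_1=\Delta\psi_1+\theta,\qquad J(\psi,q)=\psi_xq_y-\psi_yq_x .
$$

The constants $C$, $C'$ and $h$ measure surface friction, internal friction and cooling. These are van Veen's equations for $\Psi$ and $\tau$ with the β-term retained, $\alpha=1/2$, $\Psi+\tau=-y+\psi_3$, $\Psi-\tau=\psi_1$ and $2\tau^*=-y+\theta^*$.

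### 2.2 The channel

The flow has period $2\pi/k$ in $x$, and $0\le y\le\pi/l$. We write $\phi^{\rm z}$ for the zonal mean of a field and $\phi^{\rm e}=\phi-\phi^{\rm z}$ for its eddy part. On the walls we impose Phillips' conditions, $\partial_x\psi_j=0$ and $\partial_y\psi_j^{\rm z}=0$. Thus the circulation along each wall keeps its Hadley value.

The corresponding eigenfunctions of $-\Delta$ are the zonal modes $\sqrt2\cos nly$ and the waves $e^{ijkx}\sin nly$, with $n\geq1$ and $j\ne0$. The eigenvalue is denoted by $\kappa$, and functions of $\kappa$ act as multipliers in this basis. The waves with $j=\pm1$, $n=1$ are called critical.

The phase space $\mathsf H$ consists of the pairs $(q_3,q_1)\in H^2$ which have zero mean and are constant along each wall. These conditions are preserved by (2). All inner products and norms are averages over the channel, and $\|\cdot\|$ is the $L^2$ norm. The zonal profile

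$$S=\sqrt2\sin 2ly$$

has unit norm, and its cosine coefficients do not depend on $l$.

### 2.3 Choice of the parameters

There are three small parameters, chosen in the order $\epsilon$, $l$, $r$. Put

$$
\sigma=\sqrt2-1,\quad k_0^2=\sqrt2-l^2,\quad \Gamma=(1+ib)F-1,\quad c_1=\frac{\epsilon\sigma^2}{(4-\sqrt2)(1+b^2)},\quad c_2=\epsilon\sigma .
$$

Define $d,\Theta\in\mathbb C$ and $\eta,\mu,\nu\in\mathbb R$ by

$$
\begin{gathered}
2+d=(4-\sqrt2)(1-ib),\qquad d=\sqrt2\sigma(1+ik_0\eta),\qquad \Theta=\frac{2i(2+d)G}{k_0\sigma a\sqrt{c_1c_2}},\\
\tfrac12k_0\sigma^2\,(k_0\mu-i\sqrt2\,\nu)=2d+(2+d)\,\Gamma l^2/\epsilon .
\end{gathered}\tag{3}
$$

The physical parameters are

$$
\begin{gathered}
k^2=k_0^2+\eta r,\qquad \beta=1-\mu r^2,\qquad C=r,\qquad h=\frac{arl^2}{\epsilon},\qquad C'=\frac{2r-\nu r^2-h}{k^2+l^2},\\
\theta^*=r^2l\,\mathrm{Re}(\Theta e^{ikx})\sin ly .
\end{gathered}\tag{4}
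$$

In particular $C'/C\to\sqrt2$ as $l,r\to0$. A dot denotes differentiation with respect to the slow time $rl^2t/\epsilon$. From section 4 on, $t$ stands for this slow time.

### 2.4 The result

**Theorem.** *Let $a>0$ and $b,F,G\in\mathbb R$. There is an $R_0$ such that, for every $R\ge R_0$ and $\delta>0$, one can choose $\epsilon,l,r>0$ and an integer $N$ with the following properties. System (2), with parameters (4), has a positively invariant neighbourhood $\mathcal U\subset\mathsf H$ of the Hadley state. There are affine functions $\xi=(X,Y,Z)$ and $\zeta\in\mathbb R^{N-1}$ of the state which map $\mathcal U$ onto the ball $\mathbb B=\{|\xi|^2+|\zeta|^2\le R^2\}$, and:*

*(a) Every solution in $\mathcal U$ satisfies $|\dot\xi-\mathbf v(\xi)|\le\delta$. After a transient,*

$$
\Big\|\frac{\sqrt{c_1c_2}}{rl}\,\psi_3^{\rm e}-\mathrm{Re}(we^{ikx})\sin ly\Big\|\le\delta,\qquad
\Big\|\frac{c_1}{r^2l}\,\theta^{\rm z}-(X-F)S\Big\|\le\delta .
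$$

*(b) There is a graph $\mathcal M\subset\mathsf H$ over $\mathbb B$, Lipschitz in $L^2$, which attracts every solution in $\mathcal U$ exponentially in $L^2$. A solution which starts on $\mathcal M$ stays on it as long as $(\xi,\zeta)\in\mathbb B$.*

*(c) On $\mathcal M$, system (2) is equivalent to*

$$
\dot\xi=\mathbf v(\xi)+\mathcal E_1(\xi,\zeta),\qquad \dot\zeta=-\Lambda_\perp\zeta+\mathcal E_2(\xi,\zeta), \tag{5}
$$

*where $\Lambda_\perp$ is a symmetric matrix with $\Lambda_\perp\ge a$. The suprema and the Lipschitz constants of $\mathcal E_1$ and $\mathcal E_2$ on $\mathbb B$ are at most $\delta$.*

The proof occupies sections 3 to 6. Throughout, $l$ is sufficiently small given $\epsilon$ and $N$, and $r$ is sufficiently small given $l$. The constants $c>0$, and those implied by $\lesssim$, may depend on $a,b,F,G,R,\epsilon$, but not on $N,l,r$. Constants $K_N$ may also depend on $N$. Only in terms marked $O(r)$ may the constants depend on $l$.

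## 3. Decomposition into modes

Set $Q=q_3+2\psi_3$. The left hand side of the first equation in (2) becomes

$$\partial_tq_3+\partial_xQ+(\beta-1)\partial_x\psi_3+J(\psi_3,Q).$$

With $\gamma=C'\kappa+h$, the damping terms of the two equations are $\gamma\theta$ and $-\gamma\theta+2r\kappa\psi_1$. From now on, $Q$, $q_1$ and the noncritical part of $q_3$ are measured in units of $r^2l$.

### 3.1 The critical wave

For $A\in\mathbb C$, write $\phi_A=\mathrm{Re}(Ae^{ikx})\sin ly$. A direct calculation gives

$$
J(\phi_A,\phi_B)=\frac{l}{2\sqrt2}\,\mathrm{Re}(ikA\bar B)\,S. \tag{6}
$$

Since $\langle J(\phi_A,q),\phi_B\rangle=-\langle q,J(\phi_A,\phi_B)\rangle$ and $\langle\phi_A,\phi_B\rangle=\frac14\mathrm{Re}(A\bar B)$, the critical coefficient of $J(\phi_A,q)$ is $-\sqrt2\,iklA\langle S,q\rangle$ for any $q$.

Let the critical parts of $\psi_3$, $q_1$ and $Q$ be $rl\phi_A$, $\phi_B$ and $\phi_{\hat Q}$. On this mode $\kappa=\sqrt2+\eta r$ and $\gamma=2r-\nu r^2$. The coefficient of $\psi_1$ is $rl(A-rB)/(\kappa+1)$, and

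$$\hat Q=-\sigma(2\sqrt2\eta A+B)+O(r).$$

In the lower layer the leading damping terms cancel. Projection of (2) yields

$$
\begin{aligned}
r^{-1}\partial_tA&=-\sqrt2\sigma A+\tfrac12ik_0\hat Q+O(r)=-dA-\tfrac12ik_0\sigma B+O(r),\\
r^{-1}\partial_tB&=\sigma(\sqrt2\nu+ik_0\mu)A-2B+\sqrt2\,ik_0\sigma l^2A\langle S,q_1\rangle+al^2\Theta/\epsilon+O(r).
\end{aligned}
$$

Introduce $V=-dA-\frac12ik_0\sigma B$ and $W=A+V/(2+d)$. By (3),

$$
\dot W=\Gamma A+\frac{\mathcal I}{2+d}+O(r),\qquad
\dot V=-\frac{\epsilon}{l^2}(2+d)V+(2+d)\Gamma A+\mathcal I+O(r), \tag{7}
$$

where

$$\mathcal I=\frac{\epsilon k_0^2\sigma^2}{\sqrt2}A\langle S,q_1\rangle-\tfrac12ik_0\sigma a\Theta .$$

Moreover, $\hat Q=-(2i/k_0)(\sqrt2\sigma A+V)+O(r)$. By (6), the interaction of the critical wave with itself contributes

$$
\epsilon\Big(\sigma|A|^2+\tfrac1{\sqrt2}\mathrm{Re}(A\bar V)\Big)S+O(r) \tag{8}
$$

to $\dot q_3^{\rm z}$. Its contribution to $\dot q_1^{\rm z}$ is also $S$ times a quadratic form in $(A,V)$ with bounded coefficients.

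### 3.2 The other waves

For the other waves $\kappa\ge\sqrt2+2l^2$. We use the variables $f^{\rm e}=(Q,q_1)$. In units of $r^2l$,

$$
\psi_1=-\frac{Q+(\kappa-1)q_1}{\kappa^2-2},\qquad \theta=-\frac{\kappa Q+(2-\kappa)q_1}{\kappa^2-2},
$$

$$
Q=mq_3-\frac{2q_1}{\kappa(\kappa+2)},\qquad m=\frac{\kappa^2-2}{\kappa(\kappa+2)} .
$$

From (4),

$$\gamma/r=\sqrt2\kappa-\frac{al^2}{\sqrt2\epsilon}(\kappa-\sqrt2)+O(r)\kappa .$$

The factor $\kappa-\sqrt2$ cancels the small denominator in $\theta$. The linear part of the equations is therefore

$$
r^{-1}\partial_tf^{\rm e}=-r^{-1}(m\,\partial_xQ,\,0)+\big(M+O(l^2)\big)f^{\rm e},\qquad
M=\frac{\sqrt2}{\kappa+\sqrt2}\begin{pmatrix}-M_1&M_2\\ \kappa&-(1+\sqrt2)\kappa\end{pmatrix}, \tag{9}
$$

uniformly in the mode, with

$$M_1=\frac{\kappa^2+\sqrt2\kappa+2}{\kappa+2},\qquad M_2=M_1-\frac{2\kappa}{\kappa+2}.$$

The first term in (9) is skew. Since $M_1\ge\kappa/2$ and $0<M_2\le\kappa$, the quadratic form of $M$ is at most

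$$
\frac{\sqrt2\kappa}{\kappa+\sqrt2}\Big(-\tfrac12|Q|^2+2|Q||q_1|-(1+\sqrt2)|q_1|^2\Big)\le-c\,\big(|Q|^2+|q_1|^2\big).
$$

Thus all noncritical waves are damped, uniformly in $\kappa$.

### 3.3 The zonal flow

For the zonal modes we use $f^{\rm z}=(p,s)$, where $p=q_3^{\rm z}$ and $s=q_1^{\rm z}+p/(\kappa+1)$. In units of $r^2l$,

$$
\theta^{\rm z}=-\frac p{\kappa+1}+\frac s{\kappa+2},\qquad \psi_3^{\rm z}=-\frac p{\kappa+1}-\varsigma,\qquad \varsigma=\frac s{\kappa(\kappa+2)} .
$$

Put $\hat\gamma=\gamma/r$, $\alpha_1=\kappa/(\kappa+1)$ and $\alpha_2=(\kappa+1)/(\kappa+2)$. The linear part is

$$
r^{-1}\partial_tp=\hat\gamma\theta^{\rm z},\qquad r^{-1}\partial_ts=-\alpha_1\hat\gamma\theta^{\rm z}-2\alpha_2s . \tag{10}
$$

Here $c\kappa\le\hat\gamma\lesssim\kappa$, $\hat\gamma/(\kappa+1)\le3/2$ and $0<\alpha_2-\alpha_1\le\frac12\le\alpha_2$. Completing the square shows that the quadratic form of (10) satisfies

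$$
-\frac{\hat\gamma}{\kappa+1}(p-\alpha_1s)(p-\alpha_2s)-2\alpha_2s^2\le-c(\varpi^2p^2+s^2),\qquad \varpi=\min(1,\sqrt\kappa). \tag{11}
$$

In slow time, the diagonal damping rate of the coefficient $p_n$ is

$$
\lambda_n=\frac{a+\epsilon(C'/r)n^2}{1+l^2n^2}.
$$

It increases with $n$, exceeds $a$, and tends to $a+\sqrt2\epsilon n^2$ as $l\to0$. We write $\Lambda=\mathrm{diag}(\lambda_n)$.

### 3.4 The full system

Let $\mathcal T$ be the multiplier which maps $(q_3,q_1)$ to $f=f^{\rm e}+f^{\rm z}$. It vanishes on the critical wave, and $|\mathcal T-I|\lesssim(1+\kappa)^{-1}$ on all modes. The noncritical part of the advected pair $(Q,q_1)$ is

$$f+\mathcal Kf-(2\varsigma,0),\qquad \mathcal Kf=-\Big(\frac{2p}{\kappa+1},\frac p{\kappa+1}\Big).$$

Its advection by the critical wave contributes $-(\epsilon/l)\mathcal A(A,f)$ to $\dot f$, where

$$
\mathcal A(A,f)=\mathcal T\mathcal J_A\big(f+\mathcal Kf-(2\varsigma,0)\big),\qquad
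\mathcal J_A(H_3,H_1)=\big(J(\phi_A,H_3),\,\sigma J(\phi_A,H_1)\big).
$$

The remaining parts of the advecting streamfunctions, $\psi_3/(rl)-\phi_A$ and $\psi_1/(rl)-\sigma\phi_A$, are $O(r)$.

We now put $w=\sqrt{c_1c_2}\,W$, multiply $A$ and $V$ by $\sqrt{c_1c_2}$, and multiply $f$ by $-c_1$, keeping their names. The state is $U=(w,V,f)$, with $\|U\|^2=|w|^2+|V|^2+\|f\|^2$.

Let $n_*=\lfloor l^{-1/2}\rfloor$, and let $E$ be the space of the variables $w,p_1,\dots,p_{n_*}$. We write $p^{\le}$ for the part of $p$ in $E$, and $g$ for the part of $U$ orthogonal to $E$. System (2) becomes

$$
\dot U=LU+\mathcal N(U)+\mathcal R(U). \tag{12}
$$

The operator $L$ vanishes on $w$ and multiplies $V$ by $-\epsilon l^{-2}(2+d)$. On $f$ it is $\epsilon l^{-2}$ times the right hand sides of (9) and (10), except that the off-diagonal terms of (10) are omitted for $n\le n_*$. Thus $L$ preserves $E$ and its complement.

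The term $\mathcal N$ collects the leading parts of (7) and (8). Its only nonzero components are

$$
\mathcal N_w=\big(\Gamma+(1+ib)\langle S,p\rangle\big)w+G,\qquad \mathcal N_p=-|w|^2S. \tag{13}
$$

The remainder $\mathcal R$ consists of four groups.

- **(R1)** A constant multiple of $l^{-1}\mathcal A(A,f)$.
- **(R2)** For $n\le n_*$, a term $O(n^2)s_n$ in $\dot p_n$ and a term $O(l^2n^4)p_n=O(1)p_n$ in $\dot s_n$.
- **(R3)** The other terms of section 3.1. They are polynomials in $w$, $V$, $\langle S,s\rangle$, $\langle S,p\rangle$ and $\langle S,\alpha_1p\rangle$ with bounded coefficients, multiplied in the zonal equations by $S$ or $(\kappa+1)^{-1}S$. In the equations for $w$ and $p$, each term has a factor $V$, $\langle S,s\rangle$, $\langle S,\alpha_1p\rangle$ or $l^2$.
- **(R4)** The $O(r)$ terms. These are the advection by the remaining streamfunctions, and corrections to (R3) of the same smoothness.

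Dissipation is measured by

$$
[U]^2=|V|^2+\|f^{\rm e}\|^2+\|s\|^2+\|\varpi p\|^2,\qquad
\|U\|_D^2=|w|^2+\langle\Lambda p^\le,p^\le\rangle+l^{-2}[g]^2 ,
$$

and $[f]$ is defined like $[U]$ without $V$. By (9) and (11), and because $\varpi\ge l^{1/2}$ for $n>n_*$,

$$
\begin{gathered}
\langle Lg,g\rangle\le-c\|g\|_D^2,\qquad \|g\|\le l^{1/2}\|g\|_D,\qquad \|U\|+l^{-1}[U]\lesssim\|U\|_D,\\
\|u\|_D\lesssim l^{-1/2}\|u\|\quad\text{for }u\in E .
\end{gathered}\tag{14}
$$

## 4. Control of the remainder

### 4.1 Advection by the wave

The term (R1) has the large factor $l^{-1}$ and loses a derivative. It is controlled by the following lemma.

**Lemma 1.** *Put $|f|_1=\|\nabla f\|+\|s\|$. Then*

$$
|\langle\mathcal A(A,f),\varphi\rangle|\lesssim|A|\,|f|_1[\varphi],\qquad
|\langle\mathcal A(A,f),f\rangle|\lesssim|A|[f]^2,\qquad
\|\mathcal A(A,f)-\mathcal J_Af\|_{H^2}\lesssim|A|\,|f|_1 .
$$

*If $\varphi$ has only a $p$ component, then also $|\langle\mathcal A(A,f),\varphi\rangle|\lesssim|A|\,\|f^{\rm e}\|\,\|\partial_y\varphi\|$.*

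*Proof.* The zonal mean of $J(\phi_A,H)$ is $\partial_y(H^{\rm e}\partial_x\phi_A)^{\rm z}$, and the function being differentiated vanishes on the walls. This proves the last claim. Together with $\sqrt\kappa\le\varpi\sqrt{1+\kappa}$ it also gives

$$
|\langle\mathcal J_AH,\varphi\rangle|\lesssim|A|\,\|\nabla H\|\,[\varphi]. \tag{15}
$$

Consider next the term containing $\varsigma$. The product $H=\varsigma_y\,\partial_x\phi_A$ has zonal wavenumbers $\pm k$ and vanishes on the walls. On its noncritical modes $m\lesssim\min(1,n^2l^2)$, so $\kappa m\lesssim n^2l^2$. Since $\kappa\ge l^2$ on zonal modes,

$$
\|\mathcal T\mathcal J_A(\varsigma,0)\|_{H^2}\lesssim\|\partial_y^2H\|\lesssim|A|\big(l^2\|\varsigma_y\|+l\|\varsigma_{yy}\|+\|\varsigma_{yyy}\|\big)\lesssim|A|\,\|s\| .
$$

This term has no zonal part, so it satisfies all three estimates.

For the other terms, note that

$$[\mathcal T^*\varphi]\lesssim[\varphi],\qquad \|\nabla\mathcal Kf\|+\|\nabla(\mathcal T^*-I)f\|\lesssim[f]\lesssim|f|_1 .$$

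The first estimate follows from (15). So does the second, because $\mathcal J_A$ is skew:

$$
\langle\mathcal T\mathcal J_A(f+\mathcal Kf),f\rangle=-\langle f,\mathcal J_A(\mathcal T^*-I)f\rangle+\langle\mathcal J_A\mathcal Kf,\mathcal T^*f\rangle .
$$

The third holds because $\mathcal T-I$ is uniformly bounded from $L^2$ to $H^2$, and $\|\nabla\mathcal Kf\|_{H^2}\lesssim\|\nabla f\|$. ∎

### 4.2 Estimates in $L^2$

Set $R_1=R+|F|+2$. Let $P_N$ be the projection onto the space $E_N$ of the variables $w,p_1,\dots,p_N$. A tilde denotes the difference between the values at two states $U^{(1)}$ and $U^{(2)}$.

**Lemma 2.** *For states with $\|U\|\le2R_1$ and $\|g\|_{H^2}\le l^{3/4}$, the following hold.*

1. *$|\langle\mathcal R(U),\varphi\rangle|\lesssim l^{1/4}\|\varphi\|_D$. If $\varphi\perp E$, the factor $l^{1/4}$ can be replaced by $l^{1/2}$.*
2. *$|\langle\tilde{\mathcal R},\tilde U\rangle|\lesssim l^{1/4}\|\tilde U\|_D^2$.*
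3. *$|\langle\tilde{\mathcal R},\varphi\rangle|\lesssim l^{1/4}\|\tilde U\|_D\|\varphi\|_D$ for $\varphi\in E$.*
4. *$\|P_N\tilde{\mathcal R}\|\le K_N(\|\tilde g\|+l^{1/4}\|\tilde U\|)$.*

*Proof.* For these states $|f|_1\lesssim ln_*+l^{3/4}\lesssim l^{1/2}$. We treat the four groups in turn, using (14).

(R1). Lemma 1 gives $l^{-1}|\langle\mathcal A(A,f),\varphi\rangle|\lesssim l^{1/2}|A|\|\varphi\|_D$. This proves claim 1. For the differences write

$$\tilde{\mathcal A}=\mathcal A(A^{(1)},\tilde f)+\mathcal A(\tilde A,f^{(2)}).$$

The same bound handles the second term in claims 2 to 4. The first term contributes at most a constant times $l^{-1}[\tilde f]^2\lesssim l\|\tilde U\|_D^2$ to claim 2. Against $\varphi\in E$ it contributes at most a constant times $l^{-1}\|\tilde g\|\|\partial_y\varphi\|\lesssim\|\tilde g\|\|\varphi\|_D$, which suffices for claims 3 and 4.

(R2). Paired with $\varphi$, the term in $\dot p$ is bounded by a constant times $n_*\|s\|\|\varphi\|_D$, and it vanishes if $\varphi\perp E$. Now $n_*\|s\|\le l^{1/4}$ and $n_*\|\tilde s\|\lesssim l^{1/2}\|\tilde U\|_D$. For claim 4, replace $n_*$ by $N$. The term in $\dot s$ is treated with (R3).

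(R3). The terms in $\dot V$ and $\dot s$ are uniformly bounded and Lipschitz in $L^2$. They are paired with components of $\varphi$ of size $\lesssim l\|\varphi\|_D$, and they do not occur in claims 3 and 4. Since $\|\alpha_1p\|\le l\|p\|+\|g\|$, the terms in $\dot w$ and $\dot p$ have size $\lesssim l^{3/4}$. Their differences have size $\lesssim\|\tilde g\|+l^{3/4}\|\tilde U\|$.

(R4). Here constants may depend on $l$. Let $r\psi$ be one of the remaining streamfunctions. It is linear in $U$, two derivatives smoother than $U$, and constant on each wall. Hence

$$\|J(\tilde\psi,H)\|\le\|\nabla\tilde\psi\|_{L^4}\|\nabla H\|_{L^4}\le\text{const}\,\|\tilde U\|\|H\|_{H^2}.$$

In claim 2 the term $\langle J(\psi,\tilde f_j),\tilde f_j\rangle$ vanishes. In every other term the derivative on $\tilde f$ can be moved onto a smoothing multiplier or onto $\varphi\in E$. All these contributions are $O(r)$, and are negligible once $r$ is small. ∎

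### 4.3 A trapping region for the damped modes

Let $\chi(U)\in[0,1]$ be a smooth function of $\|U\|$, equal to 1 for $\|U\|\le R_1$ and to 0 for $\|U\|\ge2R_1$. Consider

$$
\dot U=LU+\chi(U)\big(\mathcal N(U)+\mathcal R(U)\big). \tag{16}
$$

By claim 1, Lemma 2 holds for $\chi\mathcal R$ with no restriction on $\|U\|$. The map $\chi\mathcal N$ is bounded and Lipschitz in $L^2$. Its bound and its Lipschitz constant are at most a constant $K$ which is independent of $\epsilon,N,l,r$.

In (16), each component of $f$ is transported by an $H^3$ velocity field tangent to the walls. The other terms are bounded in $H^2$ and Lipschitz in $L^2$ on bounded subsets of $H^2$. Local existence, uniqueness and the usual energy identities follow as for the Euler equations in a bounded domain (Temam, 1975), by an iteration which is bounded in $H^2$ and contracts in $L^2$.

**Lemma 3.** *There are constants $K_1,K_2$, independent of $l$ and $r$, such that*

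$$\mathcal B=\{\|g\|\le K_1l,\ \|\Delta g\|\le K_2l\}$$

*is positively invariant under (16). Solutions in $\mathcal B$ exist for all positive time and depend continuously on their initial data in $L^2$.*

Here $\Delta$ acts on the field components of $g$.

*Proof.* We have $\|g\|_{H^2}\lesssim\|g\|+\|\Delta g\|$. This follows from the sine series for the eddy part, and from interpolation on an interval for the zonal part. For small $l$, Lemma 2 therefore applies near $\mathcal B$. By claim 1 and (14),

$$
\tfrac12\tfrac d{dt}\|g\|^2\le-c\|g\|_D^2+O(l^{1/2})\|g\|_D\le-\frac{c}{2l}\|g\|^2+O(l).
$$

This determines $K_1$.

On the eddy part, $L$ commutes with $\Delta$. On the zonal part it equals

$$
-\frac{\epsilon}{l^2}\left(\frac1r\begin{pmatrix}C'&-C'\\-C'&C'+2C\end{pmatrix}+O\big((1+\kappa)^{-1}\big)\right).
$$

The constant matrix is uniformly positive definite, and the correction maps $L^2$ to $H^2$. Hence

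$$\langle\Delta Lg,\Delta g\rangle\le l^{-2}\big(-c\|\Delta g\|^2+O(\|g\|^2)\big).$$

Apart from $Lg$ and (R4), the field part of $\dot g$ consists of a bounded multiple of $l^{-1}\mathcal J_Ag$ and terms of $H^2$ norm $\lesssim l^{-1/2}$. To see this, use the third estimate of Lemma 1, the bound $\|\nabla p^\le\|_{H^2}\lesssim l^{1/2}$, and the uniform boundedness from $L^2$ to $H^2$ of the projection onto $E$.

The top order term in $\langle\Delta\mathcal J_Ag,\Delta g\rangle$ vanishes, so this quantity is $O(\|g\|_{H^2}^2)$. The same cancellation shows that (R4) contributes $O(r)$, which we may take to be at most $l$. Altogether,

$$
\tfrac12\tfrac d{dt}\|\Delta g\|^2\le l^{-2}\big(-\tfrac c2\|\Delta g\|^2+O(\|g\|^2)\big)+O(l^{-1/2})\|\Delta g\|+l .
$$

This determines $K_2$. The component of $U$ in $E$ cannot blow up, so solutions are global. Continuous dependence follows from claim 2 of Lemma 2, (14) and Gronwall's inequality. ∎

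## 5. Construction of the invariant manifold

Write $U=u+v$, with $u=P_NU$. Choose $N$ so large that $\sqrt2\epsilon(2N+1)>2K+4$. Then $\lambda_{N+1}-\lambda_N\ge2K+4$ for small $l$. Moreover,

$$
\langle Lu,u\rangle\ge-\lambda_N\|u\|^2,\qquad \langle Lv,v\rangle\le-\lambda_{N+1}\|v\|^2,\qquad \|v\|_D^2\lesssim-\langle Lv,v\rangle .
$$

By claim 1 of Lemma 2, solutions in $\mathcal B$ satisfy

$$\tfrac12\tfrac d{dt}\|v\|^2\le-(\lambda_{N+1}-1)\|v\|^2+K\|v\|+O(l^{1/2}).$$

The condition $\|v\|\le1$ is therefore preserved.

For two solutions in $\mathcal B$, put $\mathcal Q=\|\tilde v\|^2-\|\tilde u\|^2$ and $\lambda=\frac12(\lambda_N+\lambda_{N+1})$. Since $\tilde v-\tilde u=\tilde U-2\tilde u$, claims 2 and 3 bound the contribution of $\chi\mathcal R$ to $\dot{\mathcal Q}$ by a constant times $l^{1/4}\|\tilde U\|_D^2$. For small $l$ this gives the cone inequality

$$
\tfrac12\dot{\mathcal Q}+\lambda\mathcal Q\le-\Big(\tfrac12(\lambda_{N+1}-\lambda_N)-K-1\Big)\|\tilde U\|^2\le0 . \tag{17}
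$$

In particular, the condition $\mathcal Q\le0$ is preserved. While it holds, claim 4 gives

$$
\Big\|\frac{d\tilde u}{dt}\Big\|\le K_N\|\tilde u\| . \tag{18}
$$

Consider the solutions which start on $E_N\subset\mathcal B$. Any two of them have $\mathcal Q\le0$. By (18), the continuous map $u(0)\mapsto u(T)$ shrinks distances by at most a factor $e^{-K_NT}$. It is thus injective with closed image, and by invariance of domain it is onto. The image of $E_N$ at time $T$ is therefore the graph of a function $\Phi_T$, with $\|\Phi_T\|\le1$ and Lipschitz constant at most 1.

Let $T'>T$, and apply (17) over the last $T$ time units to two solutions which end on the two graphs above the same point $u$. This gives

$$\|\Phi_{T'}(u)-\Phi_T(u)\|^2\le4e^{-2\lambda T}.$$

Hence $\Phi_T$ converges uniformly to a function $\Phi$ with the same bounds. Its graph lies in $\mathcal B$, which is closed in $L^2$, and it is invariant by continuous dependence. The flow on the graph is that of a globally Lipschitz equation for $u$, so it is also defined for negative time.

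Now take any solution in $\mathcal B$. Compare it with the solution on the graph which has the same $u$ at time $t$. By (17),

$$
\|v(t)-\Phi(u(t))\|\le e^{-\lambda t}\big(\|v(0)\|+1\big). \tag{19}
$$

We also need to know that $g$ varies little along the graph. Claims 2 and 3, together with (14), give

$$
\tfrac d{dt}\|\tilde g\|^2\le-\frac cl\|\tilde g\|^2+O(l^{-3/4})\|\tilde U\|^2 .
$$

For two solutions on the graph, (18) implies $\|\tilde U(t)\|\le\sqrt2e^{K_N|t|}\|\tilde u(0)\|$ for $t\le0$. Integration from $-\infty$ yields $\|\tilde g(0)\|\lesssim l^{1/8}\|\tilde u(0)\|$. By claims 1 and 4, we conclude that on the graph

$$
\sup\|P_N\chi\mathcal R\|+\mathrm{Lip}\,(P_N\chi\mathcal R)\le K_N\,l^{1/8}. \tag{20}
$$

## 6. The Lorenz-84 limit

### 6.1 Proof of the theorem

It remains to choose $\epsilon$ and to identify the coordinates. Given a small $\delta_1>0$, choose a unit vector $S_0$ in the span of the first $n_0$ zonal modes, with $\|S-S_0\|\le\delta_1$. The number $n_0$ does not depend on $l$. Set $\epsilon=\delta_1/n_0^2$, and take $N\ge n_0$ as in section 5. For small $l$,

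$$\|(\Lambda-a)S_0\|\le2\delta_1 .$$

Define $X=F+\langle S_0,p\rangle$ and $Y+iZ=w$. Let $P_\perp$ be the projection onto the orthogonal complement of $S_0$ within the first $N$ zonal modes. Put $\zeta=P_\perp p$ and $\Lambda_\perp=P_\perp\Lambda P_\perp$, so that $\Lambda_\perp\ge a$ on this complement. By (12) and (13),

$$
\begin{aligned}
\dot X&=-|w|^2-aX+aF+\Big\{(1-\langle S,S_0\rangle)|w|^2-\langle(\Lambda-a)S_0,p\rangle\Big\}+\langle\mathcal R_p,S_0\rangle,\\
\dot w&=\big((1+ib)X-1\big)w+G+\Big\{(1+ib)\langle S-S_0,p\rangle w\Big\}+\mathcal R_w,\\
\dot\zeta&=-\Lambda_\perp\zeta-\Big\{(X-F)P_\perp(\Lambda-a)S_0+|w|^2P_\perp(S-S_0)\Big\}+P_\perp\mathcal R_p .
\end{aligned}\tag{21}
$$

On $\|U\|\le R_1$, the terms in braces and their Lipschitz constants are $O(\delta_1)$, with a constant that depends only on $b$ and $R_1$.

Let $\mathcal M$ be the part of the graph of $\Phi$ above $\mathbb B$. On it $\|U\|\le R+|F|+1$, so $\chi=1$ and (16) coincides with (2). We first choose $\delta_1$, which fixes $\epsilon$ and $N$, and then $l$ and $r$. Part (c) follows from (20) and (21).

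To define $\mathcal U$, put $\hat p=p^\le+FS_0$ and $\varphi=(w,\hat p)\in E$, and let

$$\mathcal U=\{U\in\mathcal B:\ \|\varphi\|\le R\}.$$

This set is mapped onto $\mathbb B$, it is a neighbourhood of the Hadley state if $R>|F|$, and $\chi=1$ on it. The cubic terms in the derivative of $\|\varphi\|^2$ cancel, apart from one containing $p-p^\le$:

$$
\begin{aligned}
\tfrac12\tfrac d{dt}\|\varphi\|^2={}&-\langle\Lambda\hat p,\hat p\rangle+F\langle\Lambda S_0,\hat p\rangle+G\,\mathrm{Re}\,w+\langle\mathcal R,\varphi\rangle\\
&-\Big(1-F(1-\langle S,S_0\rangle)-\langle S,p-p^\le\rangle\Big)|w|^2\\
\le{}&-\tfrac14\min(1,a)\|\varphi\|^2+(2a|F|+|G|)\|\varphi\|+O(l^{1/2}).
\end{aligned}
$$

Here $\delta_1$ is small, and claim 1 of Lemma 2 has been used with Young's inequality. The right hand side is negative at $\|\varphi\|=R$ if $R\ge R_0(a,F,G)$. Thus $\mathcal U$ is positively invariant, and (19) proves part (b).

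The first statement of part (a) follows from (21) and claim 1. For the second, put $p_\perp=p^\le-(X-F)S_0$. As in the last line of (21),

$$\tfrac12\tfrac d{dt}\|p_\perp\|^2\le-\tfrac a2\|p_\perp\|^2+O(\delta_1)\|p_\perp\|+O(l^{1/2}).$$

After a transient we therefore have $\|p-(X-F)S\|=O(\delta_1)$, with a constant independent of $\epsilon$, provided $l$ is small. Finally, $\|g\|\lesssim l$ in $\mathcal B$. The formulas of section 3 then give, in the original units and in $L^2$,

$$
\frac{\sqrt{c_1c_2}}{rl}\,\psi_3^{\rm e}=\phi_w+O(l),\qquad \frac{c_1}{r^2l}\,\theta^{\rm z}=p+O(l).
$$

This completes the proof. ∎

### 6.2 Hyperbolic dynamics

Closeness in the Lipschitz norm gives information for all time. The following is the usual structural stability argument. We include it because the dimension and the norm of $\Lambda_\perp$ depend on $\delta$.

**Corollary.** *Let $\mathcal H$ be a compact hyperbolic invariant set of (1) without equilibria, contained in $|\xi|<R$. There is a constant $K_{\mathcal H}$ such that the following holds for small $\delta$. For each orbit $\xi_0(\tau)$ in $\mathcal H$ there are a solution of (2) on $\mathcal M$, defined for all time, and a time change $t(\tau)$ with*

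$$
|\xi(t(\tau))-\xi_0(\tau)|+|\zeta(t(\tau))|+|dt/d\tau-1|\le K_{\mathcal H}\,\delta\qquad(\tau\in\mathbb R).
$$

*Periodic orbits give periodic solutions, and distinct orbits give distinct orbits.*

*Proof.* Put $dt/d\tau=1+\omega$ and $\xi=\xi_0+\rho$, where $\rho(\tau)$ lies in the sum of the stable and unstable spaces at $\xi_0(\tau)$. Bounded solutions of (5) correspond to bounded solutions of

$$
\begin{aligned}
\frac{d\rho}{d\tau}-D\mathbf v(\xi_0)\rho-\omega\mathbf v(\xi_0)&=(1+\omega)\big(\mathbf v(\xi_0+\rho)-\mathbf v(\xi_0)+\mathcal E_1\big)-D\mathbf v(\xi_0)\rho,\\
\zeta(\tau)&=\int_{-\infty}^\tau e^{-\Lambda_\perp(t(\tau)-t(\tau'))}\,(1+\omega)\,\mathcal E_2\,d\tau' .
\end{aligned}
$$

The operator on the left of the first equation has a bounded inverse on bounded continuous functions, uniformly over $\mathcal H$. The component along the flow determines $\omega$, and the exponential dichotomy determines $\rho$.

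On a ball of radius $O(\delta)$ in the supremum norm of $(\rho,\omega,\zeta)$, both right hand sides have Lipschitz constant $O(\delta)$. For the dependence of the integral on $\omega$, use $\|t\Lambda_\perp e^{-t\Lambda_\perp}\|\le e^{-at/2}$, which holds in any dimension. At the origin both right hand sides are $O(\delta)$. The contraction principle gives a unique fixed point, and uniqueness makes it periodic when $\xi_0$ is periodic.

If two orbits of $\mathcal H$ give the same orbit of (2), they remain within $2K_{\mathcal H}\delta$ of each other after a time change. Hyperbolic sets are expansive: two orbits which remain sufficiently close in this sense coincide (Bowen, 1972). ∎

In particular, any hyperbolic horseshoe of the Lorenz-84 model gives infinitely many periodic solutions of the untruncated equations, all at one choice of the physical parameters.

## 7. Conclusion

The Lorenz-84 model is a limit of the two layer QG equations, for all $a>0$ and all $b$, $F$ and $G$. The variable $X-F$ measures the anomaly of the meridional temperature contrast, and $Y+iZ$ is the amplitude of a nearly stationary baroclinic wave. Equations (3) and (4) give the meaning of the parameters. The constant $a$ is the rate of Newtonian cooling, and $b$ measures the distance of the wavenumber from its value at the minimum critical shear. The constant $F$ is set by the shear and the ratio of the friction coefficients, and $G$ is the zonally asymmetric heating. The traditional values of $a$ and $b$ thus have a derivation too.

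The β-effect is needed for this mechanism. For a steady wave on the Hadley state of section 2, the imaginary part of the dispersion relation reads

$$(\kappa-\beta)(\gamma+2C\kappa)=\beta\gamma ,$$

and this has no solution with $\beta=0$.

The theorem is asymptotic and local. It concerns tuned parameters with weak friction and a wide channel, rather than terrestrial values, and initial states near the Hadley state. The manifold has dimension $N+2$, which grows as the tolerance decreases. The extra zonal modes become small and hardly affect $(X,Y,Z)$, but the slowest of them decay at rates close to $a$, so no spectral gap separates them from $X$. Whether van Veen's six mode model has a globally attracting three dimensional manifold at his parameter values is a separate question, which is not settled here.
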